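\documentclass[preprint,eqsecnum,prb,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Critical Theory of the 2-Impurity Kondo Problem\\
with Any Number of Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The critical point between the Kondo-screened and inter-impurity singlet
phases of two magnetic impurities is known exactly when each impurity has one
screening channel. It is then of Ising type, whatever the impurity spin. We
obtain the critical theory for $k$ channels per impurity and spin $S\ge k/2$,
which includes fully screened impurities of every spin. Each $k$ gives a
different universality class. The residual entropy is $-\ln\sin[\pi/(2k+2)]$,
the crossover scale vanishes as $|K-K_c|^{k+1}$, and for $k>1$ the staggered
susceptibility diverges as $T^{-(k-1)/(k+1)}$. We give the finite-size spectrum
and the operator content. No numerical input is needed: for $k\ne2$ a
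Lieb-Mattis theorem leaves only one candidate among all boundary conditions
generated by fusion. At large spin, and for very unequal Kondo temperatures, we
derive the same fixed point without the fusion hypothesis, by making a hidden
$Sp(4k)$ symmetry manifest. For $k=2$ it lies on a line of fixed points.
\end{abstract}
\maketitle

\section{Introduction}

Two antiferromagnetically coupled impurities in a metal can be screened by the
conduction electrons, or they can screen each other. For spin $1/2$ and one
channel per impurity, the numerical renormalization group (NRG) finds a
critical point between these possibilities~\cite{Jones}. Affleck, Ludwig and
Jones (ALJ) identified it as a conformally invariant boundary condition,
obtained by fusion with the order parameter of an Ising
sector~\cite{AL92,ALJ}. They postulated this boundary condition and confirmed
it against NRG spectra. It has since been recovered by abelian
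bosonization~\cite{Gan,ML} and by a mapping to the two-channel Kondo
model~\cite{Zarand}, and the crossover away from it has been
computed~\cite{SMF}. Mitchell, Sela and Logan showed that raising the impurity
spin, with one channel per impurity, leaves it unchanged~\cite{MSL}.

A moment of spin $S$, however, needs $2S$ channels to be fully screened. With
several channels per impurity, the results we know of concern overscreened
spins $1/2$ with two channels each~\cite{IJW,GS,KarkiM}, and a large-$N$
approximation~\cite{Rech}. To our knowledge the critical theory of two fully
screened impurities with $S>1/2$ has not been determined.

We consider two spins of size $S\ge k/2$, each coupled to its own lead of $k$
half-filled channels:
\begin{align}
H&=H_0+J_1\,\vec S_1\cdot\vec s_1+J_2\,\vec S_2\cdot\vec s_2
   +K\,\vec S_1\cdot\vec S_2,\label{H}\\
H_0&=-t\sum_{p,A,\alpha}\sum_{r=1}^{L_p-1}
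 \big(c^\dagger_{pA\alpha,r}c_{pA\alpha,r+1}+{\rm h.c.}\big),\qquad
\vec s_p=\tfrac12\sum_A c^\dagger_{pA,1}\vec\sigma\,c_{pA,1}.\nonumber
\end{align}
Here $p=1,2$ labels the leads, $A=1,\dots,k$ the channels and $\alpha$ the
spin, and $t,J_p,K>0$. When $J_1=J_2$ the model is invariant under parity, the
exchange of the two leads and impurities.

For large $K$ the impurities form a singlet and the phase shifts vanish. For
small $K$ each impurity is screened separately, giving a phase shift $\pi/2$ in
every channel~\cite{NB}. If $S>k/2$, the leftover moments then bind into a
singlet. We find that the critical point between these phases has residual
entropy $\ln g$, a single relevant operator of dimension $x_1$, and a staggered
spin of dimension $x_s$, where
\begin{equation}
g=\frac1{\sin[\pi/(2k+2)]},\qquad x_1=\frac k{k+1},\qquad x_s=\frac1{k+1}.
\label{main}
\end{equation}
The ALJ theory is the case $k=1$. In general the fixed point is that of a
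single spin $k/2$ overscreened by all $2k$ channels~\cite{AL91}, combined with
a phase shift $\pi/2$ in one lead. For $k=1$ this description is due to
Refs.~\cite{Zarand,MSL}.

Throughout we make the usual assumption that the low energy limit is a
conformally invariant boundary condition without accidental degeneracy. We
then give two derivations. The first applies at all couplings for $k\neq2$ and
uses the fusion hypothesis, as ALJ did, with an exact theorem in place of the
NRG. The second does not use that hypothesis and applies in two limits, one of
which includes the parity-symmetric model.

In Sec.~II we show that a transition must occur, and we determine the spin of
the lowest state on the lattice. Section~III introduces the coset
representation and the candidate boundary conditions. In Sec.~IV we eliminate
all candidates but one and give its finite-size spectrum. Section~V treats
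operators, stability and thermodynamics. Section~VI contains the second
derivation. In Sec.~VII we compare with other calculations and state what
remains open.

\section{Existence of a Transition and Spin of the Lowest State}

Besides the total spin, $H$ conserves in each lead the spin-singlet bilinears
\begin{equation}
\sum_r c^\dagger_{pA\alpha,r}c_{pB\alpha,r}-L_p\delta_{AB},\qquad
\sum_r(-1)^r\epsilon^{\alpha\beta}c_{pA\alpha,r}c_{pB\beta,r}
\end{equation}
and their adjoints. They generate the group $Sp(2k)$, whose fundamental
representation has dimension $2k$~\cite{ALPC}. We call it flavor. For $k=1$ it
is the isospin of ALJ, and for every $k$ it contains a particle-hole
transformation of their first type.

The fields of a lead form an irreducible real representation of
$SU(2)\times Sp(2k)$. A Fermi liquid boundary condition with this symmetry must
therefore be $\psi_{p,\rm out}=\pm\psi_{p,\rm in}$, so the phase shifts are $0$
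or $\pi/2$. Both Fermi liquids are stable, since no bilinear is invariant. As
for $k=1$~\cite{Millis,ALJ}, they must be separated by a transition.

To identify the transition we use a property of $H$ that holds at all
couplings. Call the sector with $L_p$ electrons in every channel of lead $p$
the neutral sector.

\smallskip\noindent
(LM) \emph{For all $S$, $k$ and $J_1,J_2,K>0$, the lowest level of the neutral
sector is a single spin multiplet and a flavor singlet. Its spin is $0$ if
$L_1-L_2$ is even, and $k/2$ if $L_1-L_2$ is odd.}

\smallskip
The proof follows the method of Lieb and Mattis~\cite{LM}, which Mattis applied
to a single impurity~\cite{Mattis}. Order the fermion modes channel by channel,
and within a channel as
\begin{equation}
(L_p{\uparrow}),\dots,(2{\uparrow}),(1{\uparrow}),
(1{\downarrow}),(2{\downarrow}),\dots,(L_p{\downarrow}).
\end{equation}
Every hop and every electron spin flip connects neighbours in this list, so no
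fermion signs arise in the occupation basis. Hopping matrix elements are
negative and spin-flip matrix elements are positive. Now multiply each basis
state by $(-1)^{S+S_1^z+N_{2\uparrow}}$, where $N_{2\uparrow}$ counts the up
electrons in lead 2. Each of the three kinds of spin flip changes this exponent
by one, and hopping does not change it. All off-diagonal elements are then
non-positive.

Fix the total $S^z$ at its smallest non-negative value. Hopping rearranges the
electrons of each spin freely within a channel, and the flips transfer $S^z$
between the channels and the impurities along a connected tree. Hence all basis
states are connected. By the Perron-Frobenius theorem the lowest state is
non-degenerate. Its spin and flavor Casimirs are then continuous in the
couplings, and so constant. We may evaluate them for $J_p,K\to0$.

In this limit a channel of even length is a filled Fermi sea. A channel of odd
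length has in addition a singly occupied zero mode, with non-zero amplitude on
the first site. First order perturbation theory gives an antiferromagnetic
Heisenberg model on a tree. One sublattice consists of $\vec S_1$ and the zero
modes of lead 2, and the other of $\vec S_2$ and the zero modes of lead 1. The
ground state of a connected bipartite antiferromagnet is a single multiplet,
whose spin is the difference of the maximal sublattice spins~\cite{LM}. This is
$0$ or $k/2$, as claimed. Being unique and positive, the state is symmetric in
the $k$ zero modes of an odd lead, which therefore have total spin $k/2$. Such
a state, like the filled sea, is annihilated by all flavor generators. This
proves (LM).

\section{One Dimensional Coset Representation}

At low energies each lead is a set of $2k$ chiral fermions, which separate into
an $SU(2)_k$ spin sector and an $Sp(2k)_1$ flavor sector~\cite{ALPC}. We
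measure energies in units of $\pi v/L$, where $v$ is the Fermi velocity and
$L_1\simeq L_2\simeq L$. The spin towers $\chi_a$, $a=0,\frac12,\dots,\frac k2$,
have weights $h_a=a(a+1)/(k+2)$. The flavor towers $f_i$ have labels in the
same range and weights $i-h_i$. The lowest states of $f_i$ form the traceless
antisymmetric tensor of rank $2i$. A free lead has the spectrum
\begin{equation}
Z_{\rm even}=\sum_if_i\,\chi_i,\qquad Z_{\rm odd}=\sum_if_i\,\chi_{k/2-i},
\label{free}
\end{equation}
according to the parity of its length. Changing the parity is the same as a
phase shift $\pi/2$, or fusion with spin $k/2$. At level $\kappa$ the fusion
product $a\times b$ consists of $|a-b|,\dots,\min(a+b,\kappa-a-b)$.

The conserved spin current $\vec{\cal J}=\vec{\cal J}_1+\vec{\cal J}_2$ has
level $2k$. Its towers $X_j$, $j=0,\frac12,\dots,k$, have weights
\begin{equation}
\Delta_j=\frac{j(j+1)}{2k+2}.
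\end{equation}
The remaining degrees of freedom form the coset
$SU(2)_k\times SU(2)_k/SU(2)_{2k}$~\cite{GKO}, which is the Ising model for
$k=1$. Its towers are defined by
\begin{equation}
\chi_a\chi_b=\sum_m\chi_{(a,b;m)}X_m ,
\end{equation}
with $a+b+m$ an integer, and obey the identification
\begin{equation}
(a,b;m)\cong(\tfrac k2-a,\tfrac k2-b;k-m).\label{ident}
\end{equation}
The weight of $(a,b;m)$ is $h_a+h_b-\Delta_m+\nu$, where $\nu$ is the level at
which a primary of spin $m$ first occurs in $\chi_a\chi_b$. We shall need only
\begin{equation}
\nu=0\iff|a-b|\le m\le a+b,\qquad \nu\ge m-a-b.\label{nu}
\end{equation}
The inequality holds because a current raises the spin by at most one and the
level by at least one.

We may also regard the two leads as one lead with $2k$ channels. The free
spectrum for even lengths is then $\sum_IF_IX_I$. Here
$F_I=\sum_{i_1,i_2}f_{i_1}f_{i_2}\chi_{(i_1,i_2;I)}$ is a tower of $Sp(4k)_1$,
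of weight $I-\Delta_I$.

The fusion hypothesis~\cite{Cardy,AL91} states that the fixed point is obtained
from the free one by fusion with a primary field. For $L_1$ and $L_2$ even,
fusion with $(a,b;m)$ gives
\begin{equation}
Z_{(a,b;m)}=\sum_{i_1,i_2}f_{i_1}f_{i_2}
\sum_{a'\in a\times i_1}\ \sum_{b'\in b\times i_2}\ \sum_{m'}
\chi_{(a',b';m')}\sum_{j\in m\times m'}X_j .\label{Z}
\end{equation}
For odd $L_1$ we replace $a$ by $k/2-a$, and for odd $L_2$ we replace $b$ by
$k/2-b$. Fusion in the flavor or total spin sectors is also of this form if we
drop the condition that $a+b+m$ be an integer, so we do not impose it. These
are the symmetry-breaking boundary conditions of Quella and
Schomerus~\cite{QS}. The singlet phase is $(0,0;0)$ and the Kondo phase is
$(\frac k2,\frac k2;0)$.

For even $k$, the label $(\frac k4,\frac k4;\frac k2)$ is fixed by
Eq.~(\ref{ident}) and splits into two elementary boundary
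conditions~\cite{FSS}. We treat these separately.

\section{Finite-size Spectrum}

We now show that \emph{for $k\ne2$, the only one of these boundary conditions
that can be a critical point of $H$, crossed by tuning one parameter, is}
\begin{equation}
{\cal C}=(\tfrac k2,0;\tfrac k2)\cong(0,\tfrac k2;\tfrac k2).\label{C}
\end{equation}
This holds for all $S$, $J_1$ and $J_2$.

A flavor tower with half-integer $i$ has no neutral states. One with integer
$i$ has neutral states already at its lowest level. Thus a flavor singlet in
the lowest neutral level must come from $i_1=i_2=0$. So (LM) requires the
lowest level among the towers with $i_1=i_2=0$ to contain the prescribed spin.
By Eq.~(\ref{Z}) these towers have energies
\begin{equation}
h_a+h_b+\nu(a,b;m')+\Delta_j-\Delta_{m'},\qquad j\in m\times m'.
\end{equation}
For given $m'$ the minimum is at $j=|m-m'|$, and
\begin{equation}
(2k+2)\big(\Delta_{|m-m'|}-\Delta_{m'}\big)=
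\begin{cases}m^2+m-2(m+1)m', & m'\le m,\\ m^2-m-2mm', & m'\ge m.\end{cases}
\end{equation}

Suppose first that $0<m<k$. Then $\Delta_{|m-m'|}-\Delta_{m'}$ is continuous in
$m'$, with slope strictly between $-1$ and $0$. By Eq.~(\ref{nu}) the energy
has a unique minimum, at $m'=a+b$. The lowest level therefore has spin
$|a+b-m|$. Applying (LM) to $(L_1,L_2)$ = (even, even), (odd, odd) and
(odd, even) gives
\begin{equation}
a+b=m,\qquad k-a-b=m,\qquad |\tfrac k2-a+b-m|=\tfrac k2 .\label{three}
\end{equation}
The first two equations give $m=a+b=k/2$. The third then gives $|a-b|=k/2$,
which is Eq.~(\ref{C}).

Next let $m=0$, which by Eq.~(\ref{ident}) also covers $m=k$. The lowest level
contains the spins $|a-b|,\dots,a+b$, so (LM) requires $a=b$. The values $a=0$
and $a=k/2$ are the two stable phases. The others describe two decoupled
overscreened spins $a$. They have the symmetric operator
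$\vec\phi_1\cdot\vec\phi_2=(1,1;0)$, where $\vec\phi_p$ is the spin-1 boundary
field of lead $p$. Its dimension is $4/(k+2)$, so it is relevant for $k\ge3$.
If there is a second relevant operator, the fixed point is multicritical. If
there is not, the coefficient $u$ of $\vec\phi_1\cdot\vec\phi_2$ changes sign
at the transition. By the Wigner-Eckart theorem, $\vec\phi_p$ acts in the
lowest level as a non-zero multiple of the spin of side $p$. To first order,
$u$ thus splits that level in proportion to $u\,j(j+1)$. For one sign of $u$
the lowest state has spin $2a>0$, which contradicts (LM).

There remain the two halves of $(\frac k4,\frac k4;\frac k2)$, for even
$k\ge4$. They are the eigenspaces of the dimension zero operator
$(\frac k2,\frac k2;k)$, a product of three simple currents. On the middle
representation of an $SU(2)$ current algebra, the simple current multiplies the
boundary field of spin $l$ by $(-1)^l$; we recall why in Sec.~V. Each half
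therefore retains the operators $(l_1,l_2;l)$ with $l_1+l_2+l$ even. These
include $(1,1;0)$ and $(1,1;2)$, of dimensions $4/(k+2)$ and
$(k-2)/[(k+1)(k+2)]$. Both are relevant and even under parity, so the halves
are multicritical. This completes the argument.

For $L_1$ and $L_2$ even, Eq.~(\ref{Z}) gives the complete spectrum at
${\cal C}$:
\begin{equation}
Z_{\cal C}=\sum_{i_1,i_2}f_{i_1}f_{i_2}\sum_\mu
\chi_{(k/2-i_1,\,i_2;\,k/2+\mu)}\sum_{j=|\mu|}^{k-|\mu|}X_j .\label{ZC}
\end{equation}
By Eq.~(\ref{ident}) it is invariant under $i_1\leftrightarrow i_2$,
$\mu\to-\mu$, whether or not $J_1=J_2$. Using $h_{k/2-i}-h_i=k/4-i$, we find
that the towers have energies
\begin{equation}
x=x_0+i_2+\nu-\frac\mu2+\frac{j(j+1)-\mu^2}{2k+2},\qquad
x_0=\frac{k^2}{8(k+1)} .\label{x}
\end{equation}
Since $\nu\ge\max(0,\mu-i_2+i_1)$ and $j\ge|\mu|$, the lowest tower with given
$i_1,i_2$ has $\mu=i_2-i_1$ and $\nu=0$. This value of $\mu$ gives the levels
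\begin{equation}
x-x_0=\frac{i_1+i_2}2+\frac{j(j+1)-(i_1-i_2)^2}{2k+2},\qquad
|i_1-i_2|\le j\le k-|i_1-i_2| .
\end{equation}
The ground state is a unique singlet. Above it lies a rotational band
$j(j+1)/(2k+2)$ with $j=1,\dots,k$. Some low-lying towers are listed in
Table~\ref{tab:spec}.

\section{Operator Content}

It is convenient to change the sign of $\psi_{1,\rm out}$ and call the
resulting fields $\tilde\psi$. In terms of these fields ${\cal C}$ is simply
fusion with total spin $k/2$. The modular matrix at level $2k$ is
\begin{equation}
{\cal S}_{Ij}=\frac1{\sqrt{k+1}}\sin\frac{\pi(2I+1)(2j+1)}{2k+2}.
\end{equation}
The fusion multiplies the sector $F_IX_I$ of the crossed channel by
\begin{equation}
D_I=\frac{{\cal S}_{k/2,I}}{{\cal S}_{0I}}
=\frac{\sin[\pi(2I+1)/2]}{\sin[\pi(2I+1)/(2k+2)]}.
\end{equation}
The ground state degeneracy is $D_0$, and the amplitude for an electron at the
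Fermi level to scatter into a single electron is
$\pm D_{1/2}/D_0$~\cite{ALg}. Thus $g$ is given by Eq.~(\ref{main}), and
\begin{equation}
S_{(1)}=0 .
\end{equation}
The scattering is entirely inelastic for every $k$.

The boundary operators follow from double fusion. Since
${\cal C}\times{\cal C}=\sum_{l=0}^k(0,0;l)$ with $l$ an integer, they are
counted by
\begin{equation}
\sum_{l=0}^k\ \sum_I\ \sum_{j\in l\times I}F_IX_j .\label{ops}
\end{equation}
A tower $X_j$ contains a spin singlet only for integer $j$, and then only at
level $j$ or higher. Singlets of dimension at most one therefore have $j=0$,
and hence $I=l$.

The lowest states of $F_l$ are the antisymmetric tensors of rank $2l$, modulo
multiples of the symplectic form $\omega_1+\omega_2$. Here $\omega_p$ is the
form of lead $p$. The tensors invariant under $Sp(2k)\times Sp(2k)$ are the
polynomials in $\omega_1$ and $\omega_2$. So there is exactly one invariant for
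each $l$, represented by $(\omega_1-\omega_2)^l$. We call it $\epsilon_l$. Its
dimension is
\begin{equation}
x_l=l-\Delta_l=\frac{l(2k+1-l)}{2k+2},\qquad l=1,\dots,k,\label{xl}
\end{equation}
which increases with $l$. The only other candidates are the flavor currents,
and none of them is invariant. We have $x_1=k/(k+1)$ and $x_2=(2k-1)/(k+1)$.
\emph{Thus $\epsilon_1$ is the only relevant operator allowed by symmetry, and
there is no marginal one unless $k=2$.} The case $k=2$ is discussed in
Sec.~VII.

The operator $\epsilon_1$ is the channel anisotropy of the $2k$-channel model.
According to its sign, the spin $k/2$ is exactly screened by the $k$ channels
of lead 2 or by those of lead 1~\cite{NB,AJ}. Restoring the sign of
$\psi_{1,\rm out}$, the phase shifts become $(\pi/2,\pi/2)$ in the first case
and $(0,0)$ in the second. These are the two phases of Sec.~II. The crossover
scale and the specific heat coefficient near the transition obey
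\begin{equation}
T^*\propto|K-K_c|^{1/(1-x_1)}=|K-K_c|^{k+1},\qquad \gamma\propto1/T^* .
\end{equation}

We next determine parities. On the fields $\tilde\psi$, parity is the exchange
of the leads combined with $\tilde\psi_{\rm out}\to-\tilde\psi_{\rm out}$. The
second operation is the action of the simple current, and it reverses the sign
of $\tilde\psi_{\rm out}\tilde\psi^\dagger_{\rm in}$. In the spin sector, the
boundary expansion of this product can contain only $l=0$ and $l=1$. The first
is absent because $S_{(1)}=0$. Hence the field $\vec\phi$, with $I=0$ and
$j=l=1$, is present and is odd. The field of spin $l$ occurs in a product of
$l$ factors $\vec\phi$, and so acquires $(-1)^l$. The exchange of leads leaves
$\vec\phi$ unchanged and multiplies $(\omega_1-\omega_2)^l$ by another
$(-1)^l$. Therefore $\vec\phi$ is odd under parity and every $\epsilon_l$ is
even. The leading operators are collected in Table~\ref{tab:ops}.

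The staggered spin $\vec S_1-\vec S_2$ is a flavor singlet, a vector, and odd.
It therefore reduces to $\vec\phi$, of dimension $x_s=\Delta_1=1/(k+1)$. Its
correlator decays as $[\pi T/\sin\pi T\tau]^{2x_s}$, which gives
\begin{align}
\chi_s(T)&\propto T^{-(k-1)/(k+1)}\qquad(k>1),\\
{\rm Im}\,\chi_s(\omega,T)&\propto T^{2x_s-1}\sinh\frac\omega{2T}\,
\Big|\Gamma\Big(x_s+\frac{i\omega}{2\pi T}\Big)\Big|^2 .
\end{align}
The logarithmic divergence at $k=1$ is replaced by a power law.

For $k\ge3$ and $J_1\ne J_2$, the leading irrelevant operator is
$\vec{\cal J}_{-1}\cdot\vec\phi$, of dimension $1+x_s$ (degenerate with
$\epsilon_2$ when $k=3$). Second order perturbation theory~\cite{AL91} then
gives a specific heat $C_{\rm imp}\propto T^{2/(k+1)}$ at $K_c$. For $J_1=J_2$
this operator is forbidden by parity. All other allowed descendants have
dimension at least $1+x_1>x_2$, so $\epsilon_2$ takes over:
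\begin{equation}
C_{\rm imp}\propto
\begin{cases}T^{2(k-2)/(k+1)}, & k=3,4,\\ T\ln(1/T), & k=5,\\ T, & k\ge6.
\end{cases}
\end{equation}

Finally we lower the symmetry, taking $k\ne2$. Potential scattering within each
lead leaves $U(k)\times U(k)$. The invariant tensors of this group are still
the polynomials in $\omega_1$ and $\omega_2$. The only new operators of
dimension at most one are then the two charge currents. They change the phase
shifts and do not remove the transition. Tunnelling between the leads, on the
other hand, generates other members of the multiplet of $\epsilon_1$, and is
relevant.

Suppose, however, that the couplings between the leads preserve parity and the
diagonal $Sp(2k)$, which is the case of first-type particle-hole symmetry. This
group admits one more invariant in $F_1$, the mixed form $\omega_{12}$, and one
invariant current. The form $\omega_{12}$ is even under exchange and has $l=1$,
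so it is odd under parity. The current is odd under exchange and has $l=0$, so
it is odd too. Both are forbidden, and the stability found by ALJ for this type
of symmetry extends to $k\ge3$.

\section{Hidden $Sp(4k)$ Symmetry}

The operators in Eq.~(\ref{ops}) form multiplets of $Sp(4k)$, although $H$ has
only $Sp(2k)\times Sp(2k)$. For $k=1$ this $Sp(4)$ differs from the $SO(7)$ of
ALJ, whose additional generators carry spin. We first show that the larger
symmetry by itself determines the fixed point. We then derive the symmetry from
Eq.~(\ref{H}) in two limits. The fusion hypothesis is not used in this section.

Suppose that the low energy Hamiltonian, written in terms of $\tilde\psi$,
couples the impurities only to the total spin current. The $Sp(4k)$ currents
then pass through the impurities freely. At the fixed point the conserved spin
current does so too. In the crossed channel the impurities thus define an
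operator that commutes with both current algebras. By Schur's lemma it is a
number $D_I$ on each sector $F_IX_I$.

Take $L_1$ odd and $L_2$ even, so that the sign at the far end of lead 1
cancels the one in $\tilde\psi$. The characters $F_I$ and $X_j$ both transform
with the matrix ${\cal S}$. The multiplicity of $F_IX_j$ in the spectrum is
therefore $n_{Ij}=\sum_{I'}D_{I'}{\cal S}_{I'I}{\cal S}_{I'j}$. Inverting this
at $I=0$ and using the Verlinde formula, as in Ref.~\cite{Cardy}, we obtain
\begin{equation}
D_I=\sum_mn_{0m}\frac{{\cal S}_{mI}}{{\cal S}_{0I}},\qquad
n_{Ij}=\sum_mn_{0m}N_{mI}^{\,j},
\end{equation}
where $N$ denotes the fusion coefficients. The $n_{0m}$ are non-negative
integers, so the fixed point is a sum of the boundary conditions
$(\frac k2,0;m)$.

With these lengths the component $m$ has lowest flavor-singlet energy
$\Delta_m$. For $m<k$ that level has spin $m$, by Sec.~IV. So (LM) forces the
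smallest $m$ present to be $k/2$ or $k$. Taking $L_1$ even and $L_2$ odd
replaces $m$ by $k-m$, and forces the largest to be $k/2$ or $0$. Hence only
$m=k/2$ occurs. A multiplicity greater than one would be an accidental
degeneracy. \emph{The fixed point is therefore ${\cal C}$.} Since ${\cal C}$
has a single relevant operator, small corrections that break $Sp(4k)$ only
displace the critical surface. For $k=2$ they can also produce a small marginal
coupling.

\subsection{Large spin}

Let $S\to\infty$ with $k$, $K$ and $b_p=J_pS/2$ fixed. Define
$\vec M=\vec S_1+\vec S_2$ and $\vec n=(\vec S_1-\vec S_2)/2S$. Then
\begin{equation}
\vec n\cdot\vec M=0,\qquad
\vec n^{\,2}=1+\frac1S-\frac{\vec M^2}{4S^2},\qquad
[n^x,n^y]=\frac{iM^z}{4S^2}.
\end{equation}
In the limit, $\vec n$ is a unit vector and $\vec M$ is its angular momentum.
Up to a constant,
\begin{equation}
H=H_0+2b_1\,\vec n\cdot\vec s_1-2b_2\,\vec n\cdot\vec s_2+\frac K2\vec M^2 .
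\label{rotor}
\end{equation}
The lowest neutral level of this rotor model contains the state prescribed by
(LM), since that is true for every finite $S$.

At $K=0$ the vector $\vec n$ is conserved, and the electrons see potentials
$V=\pm b_p$ on the first site. A wave $\sin(qr+\delta)$ solves this problem if
$-t\sin\delta=V\sin(q+\delta)$. At the Fermi point $q=\pi/2$ this reads
$\tan\delta=-V/t$. Thus $\psi_{p,\rm out}=R_p\psi_{p,\rm in}$, with
\begin{equation}
R_1=e^{-i\theta_1\vec n\cdot\vec\sigma},\qquad
R_2=e^{+i\theta_2\vec n\cdot\vec\sigma},\qquad
\theta_p=2\arctan(b_p/t).\label{R}
\end{equation}

For $K>0$ write $\vec M=\vec S_{\rm tot}-\vec S_{\rm el}$, where
$\vec S_{\rm tot}$ is the conserved total spin and $\vec S_{\rm el}$ is that of
the electrons. Pass to the frame that rotates with $\vec n$. The first three
terms of Eq.~(\ref{rotor}) become a static free-electron Hamiltonian, and the
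only interaction is $\frac K2(\vec S_{\rm tot}-\vec S_{\rm el})^2$. So far this
is exact.

For $K\ll t$ we may replace the free part by chiral fields obeying
Eq.~(\ref{R}). The spin $\vec S_{\rm el}$ becomes the integral of
$\vec{\cal J}_1+\vec{\cal J}_2$, plus a constant along $\vec n$ from the spin
bound to the end sites. The omitted terms are local, with dimensionless
coefficients that vanish as $K/t\to0$. The two leads are now distinguished only
by $R_1$ and $R_2$. Since $e^{-i\pi\vec n\cdot\vec\sigma}=-1$, we have
$R_1=-R_2$ precisely when
\begin{equation}
\theta_1+\theta_2=\pi,\qquad\text{that is,}\qquad J_1J_2=(2t/S)^2 .
\label{line}
\end{equation}
The change of sign of $\psi_{1,\rm out}$ affects neither the kinetic energy nor
the spin density. On the line (\ref{line}) it gives all $2k$ channels the same
boundary condition, a pure spin rotation. The $Sp(4k)$ symmetry is then
manifest, and the system flows to ${\cal C}$. A departure from the line is a
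channel anisotropy, which generates $\epsilon_1$. Thus Eq.~(\ref{line}) is the
critical line in this limit, for every $k$ and every ratio $J_1/J_2$. It
includes the parity-symmetric point $J_1=J_2=2t/S$.

\subsection{Unequal Kondo temperatures}

Now keep $S$ and $k$ finite. Take weak couplings, with Kondo temperatures
$T_p\sim De^{-1/\rho J_p}$ and $T_1\gg T_2$. Here $D$ is the bandwidth and
$\rho$ the local density of states. We extend the $k=1$ arguments of
Refs.~\cite{Zarand,MSL}. Below $T_1$ lead 1 has a phase shift $\pi/2$, so its
free fields are the $\tilde\psi$. Let $\vec s_1{}'$ be their spin density at
the boundary.

For $S=k/2$ the first impurity is fully screened. At low energies $\vec S_1$
reduces to the leading operator with its quantum numbers, which is
$\vec s_1{}'$. Comparing their responses to a uniform field gives
$\vec S_1\to(2\chi_1/k\rho)\,\vec s_1{}'$, where $\chi_1\propto1/T_1$ is the
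positive impurity susceptibility. The spin $\vec S_2$ is thus coupled
antiferromagnetically to both leads. At the scale $T_1$ the dimensionless
couplings are $\lambda_1=2K\chi_1/k$ and $\lambda_2=1/\ln(T_1/T_2)$. They are
equal at
\begin{equation}
K_c\simeq\frac k{2\chi_1\ln(T_1/T_2)}\ll T_1 .
\end{equation}

For $S>k/2$ the first impurity leaves a spin $\vec S'$ of size $S-k/2$. At the
scale $K$ it has a ferromagnetic coupling $-1/\ln(T_1/K)$ to lead 1. Below that
scale $\vec S'$ and $\vec S_2$ bind into a spin $\vec\Sigma$ of size $k/2$.
Projecting onto this multiplet gives
\begin{equation}
\vec S'\to-\frac{S-k/2}{k/2+1}\,\vec\Sigma,\qquad
\vec S_2\to\frac{S+1}{k/2+1}\,\vec\Sigma .
\end{equation}
Both couplings of $\vec\Sigma$ are therefore antiferromagnetic:
\begin{equation}
\lambda_1=\frac{S-k/2}{(k/2+1)\ln(T_1/K)},\qquad
\lambda_2=\frac{S+1}{(k/2+1)\ln(K/T_2)} .
\end{equation}
To leading logarithmic accuracy they are equal at
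\begin{equation}
\ln K_c=\frac{(S+1)\ln T_1+(S-k/2)\ln T_2}{2S+1-k/2}.\label{Kc}
\end{equation}

In both cases $\lambda_1=\lambda_2\to0$ as $T_1/T_2\to\infty$, so the expansion
is controlled. Symmetry allows no other marginal coupling of the spin $k/2$. At
$K_c$ we thus obtain a spin $k/2$ coupled equally to all $2k$ channels. Again
$Sp(4k)$ is manifest and the fixed point is ${\cal C}$.

\section{Comparison with Other Calculations}

For $k=1$, the first six rows of Table~\ref{tab:spec} are the eight conformal
towers that ALJ compared with the NRG. Equation~(\ref{main}) gives their values
$g=\sqrt2$ and $x_1=x_s=1/2$. The independence of $S$ and of $J_1/J_2$ agrees
with Ref.~\cite{MSL}. That paper also reports $K_c\approx6\times10^{-5}D$ for
$S=1$, $k=1$, $\rho J_1=0.15$ and $\rho J_2=0.05$. Equation~(\ref{Kc}) gives
$K_c\approx T_1^{4/5}T_2^{1/5}\approx9\times10^{-5}D$, which is as close as
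logarithmic accuracy warrants.

For $k=2$ the operator $\epsilon_2$ is marginal. Georges and Sengupta found a
line of fixed points for two spins $1/2$ with two channels each~\cite{GS}. We
denote their parameter by $y$. Their table of levels contains the energies
\begin{equation}
\tfrac{(3+y)^2}{24},\quad \tfrac13+\tfrac{(1-y)^2}{24},\quad \tfrac12,\quad
\tfrac58+\tfrac{y^2}{24},\quad \tfrac56+\tfrac{(1+y)^2}{24},\quad
\tfrac12+\tfrac{(3-y)^2}{24}.
\end{equation}
At $y=-1$ the lowest is $1/6=x_0$, and the gaps above it are
$\frac13,\frac13,\frac12,\frac23,1$. These agree with Eq.~(\ref{x}), with the
same quantum numbers. Their operator of dimension $(3+y)^2/6$ becomes
$\epsilon_1$. Their stable line ends at $y=\sqrt6-3$, where this operator turns
relevant, and ${\cal C}$ lies on its continuation beyond that point. For $k=2$
the exponents in Eq.~(\ref{main}) therefore hold in the limits of Sec.~VI, and
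can drift along the line away from those limits.

For $k\gg1$ there is an independent check, which covers the fully screened
model with $J_1=J_2$. Krishnan and Metlitski~\cite{KM} expand about a frozen
spin with rotation angle $\theta$, defined as in Eq.~(\ref{R}), and transverse
fluctuations $\vec\xi$. By their Eqs.~(2.13), (2.14) and (3.4), each channel
adds $(\sin^2\theta/4\pi)\int(d\omega/2\pi)|\omega||\vec\xi_\omega|^2$ to the
action. The fluctuations shift $\theta$ by
$-\frac14\sin2\theta\,\langle\vec\xi^{\,2}\rangle$, plus a term proportional to
the Berry phase. Below the energy at which $K$ locks the spins antiparallel,
their Berry phases cancel. With $2k$ channels, a shell of logarithmic width
$d\ell$ contributes $\langle\vec\xi^{\,2}\rangle=2\,d\ell/(k\sin^2\theta)$.
Hence
\begin{equation}
\frac{d\theta}{d\ell}=-\frac{\cot\theta}k .
\end{equation}
There is an unstable fixed point at $\theta=\pi/2$, with eigenvalue $1/k$.
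There $\vec n$ has dimension $\langle\vec\xi^{\,2}\rangle/2d\ell=1/k$. Both
numbers agree with Eq.~(\ref{main}) to this order.

It remains to say what we have not shown. Outside the limits of Sec.~VI and the
large-$k$ expansion, our identification assumes that the transition is
continuous and is given by fusion. For $k\ge3$ the first assumption is a real
restriction. The operator $(\frac k2,\frac k2;0)$ that connects the two Fermi
liquids has dimension $k/2$ and is then irrelevant. We therefore cannot exclude
a first order transition in some other part of the phase diagram. For $k=2$ we
have not located the symmetric spin-1 model on the line of fixed points. An NRG
study of that model, for which the asymmetric limit must give the $k=2$ column
of Table~\ref{tab:spec}, would be the most direct numerical test.

\begin{table}[p]
\caption{Some low-lying conformal towers at the critical point, for even $L_1$
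and $L_2$. Each row also stands for its image under $i_1\leftrightarrow i_2$,
$\mu\to-\mu$. A dash means that the tower does not exist.}
\label{tab:spec}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$(i_1,i_2)$&$\mu$&$j$&$x-x_0$&$k=1$&$k=2$&$k=3$\\ \hline
$(0,0)$&$0$&$0$&$0$&$0$&$0$&$0$\\
$(0,0)$&$0$&$1$&$1/(k+1)$&$1/2$&$1/3$&$1/4$\\
$(0,\frac12)$&$\frac12$&$\frac12$&$1/4+1/(4k+4)$&$3/8$&$1/3$&$5/16$\\
$(\frac12,\frac12)$&$0$&$0$&$1/2$&$1/2$&$1/2$&$1/2$\\
$(\frac12,\frac12)$&$0$&$1$&$1/2+1/(k+1)$&$1$&$5/6$&$3/4$\\
$(0,\frac12)$&$-\frac12$&$\frac12$&$3/4+1/(4k+4)$&$7/8$&$5/6$&$13/16$\\
$(0,1)$&$1$&$1$&$1/2+1/(2k+2)$&--&$2/3$&$5/8$\\
$(0,\frac12)$&$\frac12$&$\frac32$&$1/4+7/(4k+4)$&--&$5/6$&$11/16$\\
$(0,0)$&$0$&$2$&$3/(k+1)$&--&$1$&$3/4$\\
$(0,1)$&$0$&$0$&$1$&--&$1$&$1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{Leading boundary operators. The last one exists for $k\ge2$.}
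\label{tab:ops}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Operator&$I$&Spin&Dimension&Parity\\ \hline
$\vec\phi$&$0$&$1$&$1/(k+1)$&$-$\\
$\epsilon_1$&$1$&$0$&$k/(k+1)$&$+$\\
$\omega_{12}$&$1$&$0$&$k/(k+1)$&$-$\\
$\vec{\cal J}_{-1}\cdot\vec\phi$&$0$&$0$&$(k+2)/(k+1)$&$-$\\
$\epsilon_2$&$2$&$0$&$(2k-1)/(k+1)$&$+$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
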